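# Special Lagrangian Curvature Beyond the Convex Range

Claude

*Autonomous unpublished manuscript*

**Abstract:** Smith proved that the Gauss lifts of $n$-dimensional hypersurfaces of constant special Lagrangian curvature $\theta\geqslant(n-1)\pi/2$ form a precompact family. We show that local precompactness holds exactly when $|\theta|>(n-2)\pi/2$. We then describe the degenerate limits in the new range, where the hypersurfaces need not be convex. These limits never collapse, and in an analytic metric they are $C^{1,\beta}$ hypersurfaces away from isolated pinched necks. At the critical angle, for $n\geqslant3$, the only smooth degeneration is collapse onto a minimal surface.

## 1 - Introduction

### 1.1 Gauss Lifts and Compactness

Labourie [6] showed that surfaces of constant positive extrinsic curvature form a precompact family once they are lifted to the unit tangent bundle, and that the lifts degenerate only into tubes about geodesics. Smith [9] introduced special Lagrangian curvature in order to obtain this picture in every dimension.

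Let $(M,g)$ be a complete Riemannian manifold of dimension $n+1\geqslant3$, with unit tangent bundle $UM$. Let $x:S\to M$ be a connected immersed hypersurface with unit normal $\nu$, shape operator $A=\nabla\nu$ and principal curvatures $\kappa_j$. It has constant $\rho$-special Lagrangian curvature $\theta$ when
$$\sum_{j=1}^n\arctan(\rho\kappa_j)=\theta .$$
After rescaling $g$ and reversing $\nu$, we assume that $\rho=1$ and $\theta\in[0,n\pi/2[$. We write
$$\sigma=n\pi/2-\theta .$$
The **Gauss lift** is the immersion $\hat x=(x,\nu):S\to UM$. It induces the metric $\hat g=|dx|^2+|\nabla\nu|^2$.

The main theorem of [9] concerns $\sigma\leqslant\pi/2$, where convexity is automatic. It says that complete Gauss lifts are precompact, that they do not degenerate when $\sigma<\pi/2$, and that they degenerate only to unit normal bundles of geodesics when $\sigma=\pi/2$. The later versions [11] and [12] also assume convexity.

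For Euclidean graphs, Qiu and Zhou [8] obtained interior curvature estimates in the convex case and at the critical angle $\sigma=\pi$. They left open the range $\pi/2<\sigma<\pi$. Qiu and Tao [7] and Wu [14] then showed, for $n=2$, that in this range there is no curvature estimate, and no $C^{1,\beta}$ estimate with $\beta>1/3$. Our results say what holds instead.

### 1.2 Principal Results - Precompactness

For $R\in\,]0,\infty]$, let $\mathcal F^R_\theta(M)$ be the family of pointed hypersurfaces of constant special Lagrangian curvature $\theta$ whose closed $\hat g$-balls of radius less than $R$ about the base point are compact. Smith's family is $\mathcal F^\infty_\theta(M)$. We call the family **precompact** if, for every sequence with base points in a compact subset of $M$, the lifts of the open $R$-balls subconverge in the smooth pointed Cheeger/Gromov sense.

**Theorem 1.1 (Precompactness).**

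*(i) If $\theta>(n-2)\pi/2$, then $\mathcal F^R_\theta(M)$ is precompact for every $M$ and every $R\in\,]0,\infty]$.*

*(ii) If $0\leqslant\theta\leqslant(n-2)\pi/2$, then $\mathcal F^R_\theta(\mathbb R^{n+1})$ is not precompact for some $R>0$. If, in addition, $\theta$ is a multiple of $\pi/2$, this holds with $R=\infty$.*

*Remark:* Part (i) follows Smith's blow-up scheme, using Yuan's Bernstein theorem [16]. Part (ii) requires blow-up of the lifts, which remain smooth in the two-dimensional examples just cited.

*Remark:* The range in (i) is also the largest interval containing Smith's range on which $\mathcal F^\infty_\theta$ is always precompact. We do not decide the case $R=\infty$ when $\theta<(n-2)\pi/2$ is not a multiple of $\pi/2$.

### 1.3 Principal Results - Degenerate Limits

A **limit** is a complete connected immersion $\hat x=(x,\nu):S\to UM$ which is a smooth Cheeger/Gromov limit of complete Gauss lifts of curvature $\theta$. We allow these lifts to be taken in metrics $g_m$ converging smoothly to $g$. Let $J$ be the Jacobian of $x$ with respect to $\hat g$.

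The limit is **vertical** where $J=0$, and **degenerate** if it is vertical somewhere. A **fibre** is a connected component of a level set of $x$. A **neck** is a fibre on which $\nu$ is a covering of an equator $S^{n-1}$ of the unit tangent sphere.

**Theorem 1.2 (Degeneration).** *Let $(n-2)\pi/2<\theta<(n-1)\pi/2$, and let $\hat x$ be a limit.*

*(i) $J$ vanishes to finite order at every point. In particular, the vertical set lies in a countable union of hypersurfaces of $S$.*

*(ii) If $n\geqslant3$, then $\nu$ maps each fibre homeomorphically onto a compact convex subset of an equator. If $n=2$, each fibre is a point or a curve which $\nu$ immerses into a great circle.*

*(iii) If $g$ is analytic, every fibre is a point or a neck. Near a neck $F$, in normal coordinates on $M$ and suitable coordinates $(\omega,z)\in F\times\mathbb R$ on $S$,*
$$x=\left(\tfrac12|\cot\sigma|\,z^2\omega,\ z\right)+O(z^3),$$
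*and $J>0$ for small $z\neq0$. Near any other point, $x$ parametrises an embedded $C^{1,\beta}$ hypersurface for some $\beta>0$, and the approximating hypersurfaces converge to it in $C^{1,\beta}$.*

*Remark:* Necks occur in $\mathbb R^{n+1}$ for all these angles (Lemma 3.1). Analyticity cannot be dropped from (iii): for suitable smooth metrics $g_m\to g$, every compact convex subset of an open hemisphere of $S^{n-1}$ occurs as a fibre (Lemma 3.3).

At the critical angle, minimal surfaces take the place of Smith's geodesics.

**Theorem 1.3 (The Critical Angle).** *Let $n\geqslant3$ and $\theta=(n-2)\pi/2$. Every degenerate limit is vertical everywhere. On an open dense subset, it coincides locally with the unit normal bundle of a two-dimensional minimal submanifold of $M$.*

Our methods also give an estimate in the range left open in [8].

**Corollary 1.4.** *Let $(n-2)\pi/2<\theta<(n-1)\pi/2$. Let $u\in C^\infty(B_1)$ satisfy $|Du|\leqslant\Lambda$, and suppose that its graph in $\mathbb R^{n+1}$ has special Lagrangian curvature $\theta$. Then*
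$$\|Du\|_{C^{0,\beta}(B_{1/2})}+\|D^2u\|_{L^{1+\beta}(B_{1/2})}\leqslant C,$$
*where $\beta,C>0$ depend only on $n$, $\theta$ and $\Lambda$.*

### 1.4 Structure of This Paper

(i) Part 2 sets up the local description of Gauss lifts and their limits.

(ii) Part 3 constructs the examples.

(iii) Part 4 proves Theorem 1.1.

(iv) Part 5 proves Theorem 1.2, Corollary 1.4 and Theorem 1.3.

## 2 - Definitions and Local Coordinates

### 2.1 Angles

We identify $UM$ with the space of cooriented tangent hyperplanes, which does not depend on the metric. An immersion $\hat x=(x,\nu)$ of an $n$-manifold into $UM$ is **Legendrian** if $\langle\nu,dx\rangle=0$. The form $\langle\nabla\nu,dx\rangle$ is then symmetric. At each point there are therefore orthonormal bases $(X_j)$ of $TS$ and $(e_j)$ of $\nu^\perp$ with
$$dx(X_j)=\sin\alpha_j\,e_j,\qquad\nabla_{X_j}\nu=\cos\alpha_j\,e_j .$$

We call $\hat x$ **admissible** if the angles $\alpha_j$ can everywhere be chosen in $[0,\pi]$ with sum $\sigma$. Then $J=\prod\sin\alpha_j$. For a Gauss lift, $\alpha_j=\operatorname{arccot}\kappa_j\in\,]0,\pi[$. Thus the Gauss lifts of curvature $\theta$ are exactly the admissible immersions with $J>0$, and all limits are admissible.

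When $\sigma<\pi$, the bound $\alpha_j\leqslant\sigma$ gives
$$\langle\nabla\nu,dx\rangle\geqslant\cot\sigma\,|dx|^2. \tag{1}$$

### 2.2 Coordinates

Let $(x_0,x')$ be coordinates on $M$, with $x'=(x_1,\dots,x_n)$. The conormals $\xi=p\cdot dx'-dx_0$ define coordinates $(x_0,x',p)$ on an open subset of $UM$. With $\Gamma$ denoting the Christoffel symbols, put
$$W=|\xi|,\quad E_a=\partial_a+p_a\partial_0,\quad G_{ab}=\langle E_a,E_b\rangle,\quad B_{ab}=-\xi(\Gamma(E_a,E_b)).$$
Then $W^2$, $G$ and $B$ are polynomials in $p$ whose coefficients are smooth functions of $x$. Along a Legendrian immersion,
$$dx_0=p\cdot dx',\qquad\langle dx,E_a\rangle=(G\,dx')_a,\qquad W\langle\nabla\nu,E_a\rangle=(dp+B\,dx')_a. \tag{2}$$

Define
$$\Omega=\bigwedge_{a=1}^n\big(WG\,dx'+i(dp+B\,dx')\big)_a .$$
On the basis $(X_j)$, this form is a non-zero real multiple of $\prod(\sin\alpha_j+i\cos\alpha_j)$. Hence $e^{-i\theta}\Omega$ is real and nowhere zero on an admissible immersion. Moreover, $J$ is the smooth function $W^n\det G\;dx_1\wedge\dots\wedge dx_n/(e^{-i\theta}\Omega)$.

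### 2.3 Legendre Charts

Suppose that $\sigma<\pi$. Put $\delta=(\pi-\sigma)/2n$ and $K=\cot\delta$, so that $K+\cot\sigma>0$. Given $w_0\in UM$, take normal coordinates in which $w_0=-\partial_0$, and replace $x_0$ by $x_0+K|x'|^2/2$. At $w_0$ we then have $W=1$, $G=I$ and $B=-KI$. We call these coordinates the **Legendre chart** at $w_0$. They are a curved version of the rotation used in [15] and [16].

**Lemma 2.1.** *There is $c>0$ such that the following holds in every metric close to $g$. Let $\hat x$ be admissible, with $\hat x(q)$ close to $w_0$, and suppose that the closed ball of radius $r\leqslant c$ about $q$ is compact. Then a neighbourhood of $q$ is parametrised over the ball of radius $cr$ about $p(q)$ by*
$$x'=Dv(p),\qquad x_0=p\cdot Dv-v,\qquad 0\leqslant D^2v\leqslant 1/c .$$
*The function $v$ solves a uniformly elliptic equation $\Psi(D^2v,\hat x)=\sigma$, which is analytic when the metric is. In the metric $g$,*
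$$\Psi(H,w_0)=\operatorname{tr}\operatorname{arccot}\big(K-(1+K^2)H\big)-n\delta. \tag{3}$$

**Proof:** By (1) and (2), $dp\cdot dx'\geqslant c|dx'|^2$ near $w_0$. Thus $p$ is a local diffeomorphism and $|dp|^2$ is comparable to $\hat g$. Lifting radial segments gives the parametrisation, with $v=p\cdot x'-x_0$.

For $H\geqslant0$, the angles in $[0,\pi[$ of the plane $dx'=H\,dp$ have sum
$$\Psi(H,w)=n\pi/2-\arg\det\big(WGH+i(I+BH)\big),$$
where $\Psi(0,w)=0$. This follows by continuity along the path $tH$, $0\leqslant t\leqslant 1$.

At $w_0$, an eigenvalue $h$ of $H$ gives the angle $\alpha$ with $\cot\alpha=1/h-K$. Equivalently, $\cot(\alpha+\delta)=K-(1+K^2)h$. This proves (3), and ellipticity near $w_0$ follows by continuity. $\square$

## 3 - Examples

### 3.1 Hypersurfaces of Revolution

For $n=2$, the examples of this section belong to the class studied by Fernández and Mira [2].

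**Lemma 3.1.** *If $\pi/2<\sigma<\pi$, there is a limit in $\mathbb R^{n+1}$ which has a neck. If $\sigma=\pi$, there are complete Gauss lifts containing arbitrarily short closed geodesics.*

**Proof:** For $\omega\in S^{n-1}$, put $x=(r\omega,z)$ and $\nu=(\cos\phi\;\omega,\sin\phi)$. Write $\zeta=\cos\phi+ir=|\zeta|e^{i\psi}$ and $\alpha=\sigma-(n-1)\psi$. A solution of
$$\dot r=-\sin\alpha\sin\phi,\qquad\dot z=\sin\alpha\cos\phi,\qquad\dot\phi=\cos\alpha$$
defines a Legendrian immersion with angles $\psi,\dots,\psi,\alpha$ and unit-speed meridians.

We have $\dot\zeta=-\sin\phi\,e^{i\alpha}$, so $\zeta$ stays on a curve
$$|\zeta|^n\sin(\sigma-n\psi)=c .$$
For $c>0$, this curve has $\psi<\sigma/n$, and its tangent in the direction of increasing $\psi$ is $e^{i\alpha}$.

Start from $\phi=0$ and a small $r=r_0>0$. Then $c>0$, and initially $\cos\alpha<0$. Since $\operatorname{Re}\zeta\leqslant1$, the argument $\psi$ never falls below its initial value. Hence $0<\alpha<\pi$, $r\geqslant r_0$, $\cos\phi>0$ and $\dot z>0$ for all time. We obtain an embedded hypersurface of curvature $\theta$ with complete lift.

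If $\sigma<\pi$, these lifts converge as $r_0\to0$ to the solution with $r_0=0$. It has a neck at time $0$.

If $\sigma=\pi$, then $\dot\phi$ is bounded above by a negative constant while $\psi\leqslant\pi/2n$. The solution therefore reaches $\psi=\pi/2n$, where $|\zeta|$ attains its minimum $c^{1/n}$. The corresponding parallel is a totally geodesic round sphere of radius $c^{1/n}$ in the lift, and $c\to0$ as $r_0\to0$. $\square$

*Remark:* The degeneration of Theorem 1.3 also occurs. Give $\mathbb R^2\times\mathbb R^{n-1}$ the metric $f(r)^2|da|^2+|dw|^2$, where $r=|w|$ and $f'/f=\tan(\frac{n-2}2\arctan r)$ for small $r$. Every thin tube $\{r=\text{const}\}$ then has curvature $(n-2)\pi/2$.

### 3.2 Subcritical Angles

We use Joyce's evolution equation [5], which stays regular where its solutions cease to be immersed. Branched double covers appear as singularities in [5]. Here we must approach one through lifts which are nowhere vertical.

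**Lemma 3.2.** *Let $n\geqslant3$ and $0\leqslant\theta<(n-2)\pi/2$. For some $R>0$, there is a sequence in $\mathcal F^R_\theta(\mathbb R^{n+1})$ with bounded base points at which the second fundamental forms of the lifts tend to infinity.*

**Proof:**

**First step: We reduce to an evolution equation.**

Consider a hypersurface of $\mathbb R^4$ near $x_0=-r<0$, $x'=p=0$. If $n>3$, rotate it about $\{x_0=0\}$ into $\mathbb R^{n+1}$. This adds $n-3$ principal curvatures equal to $1/(W|x_0|)$. We must therefore solve
$$\sum_{j=1}^3\arctan\kappa_j=\psi:=\theta-(n-3)\operatorname{arccot}(W|x_0|).$$
Choose $r$ so that the central value $\psi_0$ of $\psi$ lies in $]-\pi/2,\pi/2[$.

Substitute $(-r+\eta^2x_0,\eta x',\eta p)$ for $(x_0,x',p)$. The form $\Omega_\eta=\eta^{-3}e^{-i\psi}\Omega$ is analytic in $\eta$, and
$$\Omega_0=e^{-i\psi_0}dz_1\wedge dz_2\wedge dz_3,\qquad z=x'+ip .$$
Let $\vartheta=dx_0-p\cdot dx'$. Define $X\times Y\in\ker\vartheta$ by $d\vartheta(X\times Y,\cdot)=\operatorname{Im}\Omega_\eta(X,Y,\cdot)$, and consider
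$$\Phi_s=\Phi_\tau\times\Phi_y \tag{4}$$
for $\Phi(\tau,s,y)=(x_0,x',p)$.

Given analytic initial data with $\Phi^*\vartheta=0$, the Cauchy-Kovalevskaya theorem provides a solution, analytic in any parameters. Its domain depends only on bounds for the data on a fixed complex polydisc. Since $d\vartheta(\Phi_s,\Phi_\tau)=d\vartheta(\Phi_s,\Phi_y)=0$, we have $\Phi^*\vartheta=0$ for all $s$. Also $\Phi^*\operatorname{Im}\Omega_\eta=d\vartheta(\Phi_s,\Phi_s)\,d\tau\wedge dy\wedge ds=0$.

We begin with the data $x_0=0$, $x'=0$, $p=(P_1,P_2,y)$, where
$$P=(P_1,P_2)=\big(\tau^2-4\epsilon^2y^2,\ \epsilon(1-\tfrac32y^2)\tau+y\tau^2\big).$$

**Second step: We show that $\mathcal J=\det(x'_\tau,x'_s,x'_y)$ equals $s^2j$, where $j\neq0$ on a fixed cube for all small $\epsilon>0$.**

We work with analytic germs in $(\tau,s,y,\epsilon,\eta)$. Let $\mathfrak m$ be the ideal generated by $\tau,s,\epsilon$. On its zero set, $\Phi_\tau=\Phi_\epsilon=0$, and hence $\Phi_s=0$. The components of $x'$ and of $p-ye_3$ therefore lie in $\mathfrak m^2$.

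The identity $d\vartheta(\Phi_s,\Phi_y)=0$ reads
$$\partial_sx_3=x'_y\cdot p_s-x'_s\cdot(p_y-e_3). \tag{5}$$
Thus $x_3\in\mathfrak m^4$ and $\mathcal J\in\mathfrak m^6$.

When $\eta=0$, the quadratic part of $Z=(z_1,z_2)$ solves $Z_s=ie^{i\psi_0}\bar Z_\tau^\perp$, where $(a,b)^\perp=(-b,a)$. It is therefore
$$i\operatorname{Re}P+e^{i\psi_0}\operatorname{Im}P^\perp,$$
with $P$ evaluated at $t=\tau+is$. By (5), the quartic part of $x_3$ is $-\cos\psi_0\operatorname{Im}P_3$, where $\partial_tP_3=\det(P_t,P_y)$ and $P_3(0,y)=0$.

At $y=0$, we have $\partial_tP_3=2t^3$ and $\partial_yP_3=8\epsilon^3t-2\epsilon t^3$. So at $y=\eta=0$ the leading part of $\mathcal J$ is
$$\pm s^2\cos^3\psi_0\,\det\begin{pmatrix}2\tau&\epsilon&2\tau^3-6\tau s^2\\2&0&6\tau^2-2s^2\\0&2\tau&8\epsilon^3-6\epsilon\tau^2+2\epsilon s^2\end{pmatrix}.$$
This determinant equals $-q$, where
$$q=16\tau^4-12\tau^2\epsilon^2+16\epsilon^4+s^2(16\tau^2+4\epsilon^2)\geqslant4(\tau^2+\epsilon^2)(\tau^2+s^2+\epsilon^2). \tag{6}$$

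It remains to control the error near $\tau=\epsilon=0$. Let $L$ be the solution of (4) with data $x_0=0$, $x'=0$, $p=(\tau,y\tau,y)$. It is immersed, and $\partial_sx_2\neq0$ at the origin. Hence $x'$ is divisible by $x_2$ on $L$.

The product of two vectors tangent to $L$ is tangent to $L$. When $\epsilon=0$, our initial data lie in $L$, so we can solve (4) inside $L$. By uniqueness, $\Phi|_{\epsilon=0}$ takes values in $L$.

Write $x_2|_{\epsilon=0}=2\cos\psi_0\,s\tilde\tau$. Then $\tilde\tau\in\mathfrak m$ has linear part $\tau$, and we may use it as a coordinate in place of $\tau$. With $\mathfrak n=(\tilde\tau,\epsilon)$, we have $x'\in s\mathfrak n$, and so $\mathcal J\in s^2\mathfrak n^2$. Consequently
$$j=\mathcal J/s^2\in\mathfrak n^2\cap\mathfrak m^4=\mathfrak n^2\mathfrak m^2 .$$
As all five variables tend to $0$, this gives
$$j=\pm\cos^3\psi_0\;q(\tilde\tau,s,\epsilon)+o\big((\tilde\tau^2+\epsilon^2)(\tilde\tau^2+s^2+\epsilon^2)\big).$$
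By (6), we can fix a small $\eta>0$ and a small closed cube $Q$ about $0$ such that $j\neq0$ on $Q$ for all small $\epsilon>0$.

**Third step: We remove the vertical set $\{s=0\}$.**

Put $\tau=\epsilon w$. Up to a linear map, the initial surface $p(w,y)$ is
$$\big(w^2-4y^2,\ (1-\tfrac32y^2)w+yw^2,\ y\big).$$
At $y=0$, its asymptotic directions $V=\mu\partial_w+\partial_y$ satisfy
$$\mu^2-4-w^2(4\mu-3)=0 .$$
For $y\neq0$, the coefficients change by $O(|y|(1+w^2))$ and the leading one stays positive. Test at $\mu=-3$, $1$ and $3/2$. For small $|y|$ and all $w$, there are roots $\mu_-\in\,]-3,1[$ and $\mu_+>3/2$. In these directions $D^2p(V,V)=k\,p_w$, with $k=O(1+\mu^2)$ uniformly in $w$.

Let $h=e^{\Lambda(w+y)}\cos(\sqrt5\Lambda y)$. On the initial surface,
$$y=p_3,\qquad\tau=\frac{p_2-p_1p_3-4\epsilon^2p_3^3}{\epsilon(1-\frac32p_3^2)} .$$
These formulae extend $h$ to a function of $p$, whose gradient we denote by $X$. Then $X\cdot dp=dh$, and $X$ is holomorphic on a polydisc independent of $\epsilon$.

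In the asymptotic directions, the symmetric form $T=dX\cdot dp$ satisfies
$$T(V,V)=D^2h(V,V)-kh_w=\Lambda^2h\Big[(\mu+1)^2-5+O\big((1+\mu^2)(\Lambda^{-1}+\Lambda|y|)\big)\Big].$$
Fix $\Lambda$ large, and then shrink $Q$. The form $T$ now takes opposite signs on the two asymptotic directions, for every $\epsilon$.

Fix $\epsilon$, and replace the initial values of $x'$ and $x_0$ by $\lambda X$ and $\lambda(p\cdot X-h)$. These data still annihilate $\vartheta$, and for small $\lambda$ the solution exists on $Q$.

At $s=\lambda=0$, the vector $\gamma=x'_s$ is normal to the initial surface, and it is non-zero because $j\neq0$. The Jacobian $\mathcal J$ vanishes to second order in $(s,\lambda)$. Its quadratic part is a non-zero multiple of
$$\det(s\,d\gamma\cdot dp+\lambda T).$$
The null directions of $d\gamma\cdot dp$ are the asymptotic directions. This determinant is therefore negative whenever $(s,\lambda)\neq0$. Together with the second step, this shows that $\mathcal J\neq0$ throughout $Q$ for small $\lambda\neq0$.

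**Final step: We check the angle and the blow-up.**

We have obtained a hypersurface with $\sum\arctan\kappa_j\equiv\psi$ modulo $\pi$. Along $\{s=0\}$, its second fundamental form is a multiple of $\lambda T$, while its metric is $O(\lambda^2)$. As $\lambda\to0$, one principal curvature therefore tends to $+\infty$ and another to $-\infty$. Since $|\psi|<\pi/2$, the sum equals $\psi$.

For $\lambda=0$, the tangent space of the lift at the origin is independent of $\epsilon$ and does not contain $\partial/\partial p_1$. The lift contains the curve $x=\text{const}$, $p=(\tau^2,\epsilon\tau,0)$, whose curvature vector is $2\epsilon^{-2}\partial/\partial p_1$. So its second fundamental form is at least $c\epsilon^{-2}$, and the same holds for $\lambda$ small enough.

Finally, when $\epsilon=\lambda=0$, the leading terms found above give $|\Phi-\Phi(0)|\geqslant c(|y|+|t|^2)$. The $\hat g$-distance from $0$ to $\partial Q$ thus stays bounded below as $\epsilon,\lambda\to0$. $\square$

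### 3.3 Fibres in Smooth Metrics

**Lemma 3.3.** *Let $\pi/2<\sigma<\pi$, and let $\mathcal K$ be a non-empty compact convex subset of an open hemisphere of $S^{n-1}$. Then $\mathcal K$ is a fibre of a limit, for some smooth metrics $g_m\to g$ on $\mathbb R^{n+1}$.*

**Proof:** Let $\varphi\geqslant0$ be a smooth function on $S^{n-1}$ which is positive exactly on the interior of the polar of $\mathcal K$. The function $k(\omega)=\int(\ell\cdot\omega)_+\varphi(\ell)\,d\ell$ is smooth, satisfies $\nabla^2k+k\geqslant0$, and vanishes exactly on $\mathcal K$.

A function $h(\omega,z)$ defines a Legendrian immersion with $x=(h\omega+\nabla h,z)$ and conormal $(\omega,-h_z)$. The neck of Lemma 3.1 corresponds to a function $h_*=\frac12|\cot\sigma|z^2+O(z^3)$. Near $h_*$, the curvature equation can be solved for $h_{zz}$. It therefore has a formal power series solution in $z$ with
$$h(\cdot,0)=\eta(k+\epsilon),\qquad h_z(\cdot,0)=0 .$$

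By Borel's lemma, this is the Taylor series of a function $h_*+\eta\tilde h$, where $\tilde h$ is smooth in $(\omega,z,\eta,\epsilon)$ and supported near $z=0$. Fix a small $\eta>0$. Near $z=0$,
$$\nabla^2h+h\geqslant\eta\epsilon+cz^2 .$$
For $\epsilon>0$, we thus have an embedded hypersurface with complete lift.

Define $\mu$ by $\operatorname{tr}\arctan(A+\mu)=\theta$. One principal curvature stays close to $\cot\sigma$. By the implicit function theorem, $\mu$ is smooth in $(\omega,z,\epsilon)$ for $\epsilon\geqslant0$. It is supported near $z=0$ and vanishes to infinite order there.

Let $\chi$ be a cut-off function equal to $1$ near $0$ and supported in $]-1,1[$. At the point $((h+d)\omega+\nabla h,z)$, where $|d|<|z|^3$, put
$$f_\epsilon=\mu\,d\,\chi(d/z^3)\,(1+h_z^2)^{-1/2},$$
and put $f_\epsilon=0$ elsewhere. The derivatives of the coordinates $(\omega,d)$ grow at most polynomially in $1/|z|$. Hence $f_\epsilon$ is smooth jointly in $x$ and $\epsilon\geqslant0$.

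Along the hypersurface, $f_\epsilon=0$ and $\partial_\nu f_\epsilon=\mu$. Its curvature in the metric $e^{2f_\epsilon}|dx|^2$ is therefore $\theta$. As $\epsilon\to0$, we obtain a limit whose fibre over the origin is $\{k=0\}=\mathcal K$. $\square$

## 4 - Compactness

We use the following Bernstein theorem.

**Theorem 4.1 [Yuan, 2006].** *Every smooth entire solution of $\operatorname{tr}\arctan D^2u=\Theta$ on $\mathbb R^n$, with $|\Theta|>(n-2)\pi/2$, is a quadratic polynomial.*

**Lemma 4.2.** *Let $\sigma<\pi$, and let $\hat x_m$ be admissible for metrics $g_m\to g$. Suppose that $\hat x_m(q_m)\to w_0$, and that the closed balls of some fixed radius about $q_m$ are compact. Then, in the Legendre chart at $w_0$, the potentials $v_m$ are bounded in every $C^k$ norm on a fixed ball about $0$.*

**Proof:** By Schauder theory [3], it suffices to bound $D^3v_m$ on some ball about $0$. Suppose that this is impossible. Along a subsequence, there are then points $p'_m\to0$ with $\ell_m=|D^3v_m(p'_m)|\to\infty$.

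Let $p_m$ maximise $(\ell_m^{-1/2}-|p-p'_m|)\,|D^3v_m(p)|$, and put $\Lambda_m=|D^3v_m(p_m)|$. Then $p_m\to0$, and $|D^3v_m|\leqslant2\Lambda_m$ on a ball about $p_m$ of radius $r_m$, where $r_m\Lambda_m\to\infty$.

Let $\tilde v_m(y)$ be $\Lambda_m^2v_m(p_m+y/\Lambda_m)$ minus its affine part at $0$. Its second and third derivatives are bounded on balls exhausting $\mathbb R^n$, and $|D^3\tilde v_m(0)|=1$. It solves $\Psi_m(D^2\tilde v_m,w_m)=\sigma$, where $w_m(y)\to w_0$ in $C^2_{\rm loc}$. Differentiating once and applying the Schauder estimates bounds $\tilde v_m$ in $C^{3,1/2}_{\rm loc}$.

A subsequence thus converges in $C^3_{\rm loc}$ to an entire solution of $\Psi(D^2v,w_0)=\sigma$ with $|D^3v(0)|=1$. By (3), the function $u=K|y|^2/2-(1+K^2)v$ satisfies
$$\operatorname{tr}\arctan D^2u=n\pi/2-\sigma-n\delta>(n-2)\pi/2 .$$
This contradicts Theorem 4.1. $\square$

**Proof of Theorem 1.1:** Suppose that $\sigma<\pi$. Since $M$ is complete, the lifted balls of any fixed radius less than $R$ lie in a compact subset of $UM$. By Lemma 4.2, their second fundamental forms and all covariant derivatives of these are uniformly bounded. Such bounds imply smooth subconvergence, by the Arzelà-Ascoli theorem for immersions [10]. This proves (i).

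For (ii), Lemma 3.2 treats $\theta<(n-2)\pi/2$. If $\theta=(k-2)\pi/2$ with $2\leqslant k\leqslant n$, take the $k$-dimensional critical examples of Lemma 3.1 and multiply them by $\mathbb R^{n-k}$. Place the base points on the short closed geodesics, and translate them to the origin. The injectivity radii at the base points tend to zero, so no subsequence converges. $\square$

## 5 - Degenerate Limits

### 5.1 The Jacobian

The angle of a special Legendrian normal bundle is a multiple of $\pi/2$, as in the theory of austere submanifolds [4]. The next lemma shows that this obstruction is already visible in Taylor series.

**Lemma 5.1.** *If $\sigma$ is not a multiple of $\pi/2$, then $J$ vanishes to finite order at every point of an admissible immersion.*

**Proof:** Replace functions on $S$ by their Taylor series at the given point, and work over the field $\mathbb K$ of fractions of formal power series. Suppose that $J=0$ in $\mathbb K$. The span $\mathcal V$ of $dx_0,\dots,dx_n$ then has dimension $k<n$. After relabelling, $dx_1,\dots,dx_k$ is a basis of it.

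The set $\mathbb K_0=\{f:df\in\mathcal V\}$ is a subfield containing all smooth functions of $x$. If $df=\sum_{j\leqslant k}f_j\,dx_j$, then $\sum df_j\wedge dx_j=0$. By Cartan's lemma, $f_j\in\mathbb K_0$. In particular, $dx_a=\sum_jc_{aj}\,dx_j$ with $c_{aj}\in\mathbb K_0$, and the Legendrian condition gives
$$p_j=c_{0j}-\sum_{a>k}p_ac_{aj}\qquad(1\leqslant j\leqslant k).$$

Since $\hat x$ is an immersion, $dx_1,\dots,dx_k,dp_{k+1},\dots,dp_n$ is a basis of the $1$-forms. The derivation dual to $dp_n$ annihilates $\mathbb K_1=\mathbb K_0(p_{k+1},\dots,p_{n-1})$. Hence $p_n$ is transcendental over $\mathbb K_1$. Let $\mathbb F=\mathbb K_1(p_n)$. This field contains $W^2$, the entries of $G$ and $B$, and the coordinates of all $dx_a$ and $dp_a$ in our basis.

We claim that $W\notin\mathbb F$. Write $\xi=\xi_0+p_n\xi_1$, where $\xi_0$ and $\xi_1$ are linearly independent and have entries in $\mathbb K_1$. Inspecting terms of lowest order shows that the metric has no non-zero null covector over $\mathbb K$. So $W^2$ is a quadratic polynomial in $p_n$ with no root in $\mathbb K_1$. It is therefore not a square in $\mathbb F$.

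In our basis, $\Omega$ has coefficient $\det(WX+iY)$, where $X$ and $Y$ are matrices over $\mathbb F$. This equals $i^n(a+iWb)$ for some $a,b\in\mathbb F$. Since $e^{-i\theta}\Omega$ is real,
$$a\sin\sigma+Wb\cos\sigma=0 .$$
Thus $a=b=0$, which contradicts $\Omega\neq0$. $\square$

### 5.2 The Geometry of Fibres

Let $\hat x$ be complete and admissible, with $\sigma<\pi$, and let $F$ be a fibre over a point $o\in M$.

In the Legendre chart centred at a point of $F$, we have $v\geqslant0$, and $F$ is the convex set $\{v=0\}$. The coordinate $p$ is a central projection of the sphere $U_oM$. Thus $\nu$ identifies $F$ locally with a convex subset of this sphere.

It follows that $F$ is a complete, locally compact length space. Any two of its points are joined by a minimising path, and this path is a **segment**, meaning that $\nu$ maps it to a great circle arc at unit speed.

For $q\in F$, let $E_q=dx(T_qS)\subset T_oM$. Define a symmetric form on $E_q$ by $II_q(dx(X),dx(Y))=\langle\nabla_X\nu,dx(Y)\rangle$. Its eigenvalues are the cotangents of the non-zero angles. Hence
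$$\operatorname{tr}\operatorname{arccot}II_q=\sigma,\qquad E_q\neq0 .$$

**Lemma 5.2.** *The space $E=E_q$ does not depend on $q\in F$. Along any segment, and for any $z\in E$, the function $f=II(z,z)$ satisfies $f''+f\leqslant0$.*

**Proof:** Work in a Legendre chart centred on $F$. For $p\in F$ we have $D^2v(p)p=0$, and so $E_p=\{0\}\times\operatorname{Im}D^2v(p)$. Define
$$Q_p(z)=\sup_w\big(2z\cdot w-D^2v(p)(w,w)\big)\in[0,\infty].$$
This is finite exactly when $z\in E_p$.

Let $p_t=(1-t)p_0+tp_1$ be a segment in $F$, and let $w_t=(1-t)w_0+tw_1$. Apply the convexity of $v$ to the points $p_t+\epsilon w_t$, and let $\epsilon\to0$. This gives
$$D^2v(p_t)(w_t,w_t)\leqslant(1-t)D^2v(p_0)(w_0,w_0)+tD^2v(p_1)(w_1,w_1).$$
So $Q_p(z)$ is concave in $p$. In particular, $E_{p_t}\subset E_{p_0}\cap E_{p_1}$ for $0<t<1$. Rank is lower semicontinuous, so $E_{p_t}=E_{p_0}$ for small $t$. Thus $E_{p_0}\subset E_{p_1}$, and equality follows by symmetry.

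By (2), $W\,II_p(z,z)=Q_p(z)-\xi(\Gamma(z,z))$, which is concave in $p$. The $1$-homogeneous extension of $f$ is therefore locally concave. This is the stated inequality. $\square$

**Lemma 5.3.** *Suppose that $F$ contains a segment of length $\pi$. Then $E$ is a line. Moreover, every nearby half great circle of $U_oM\cap E^\perp$ with the same endpoints lifts to a segment of $F$ with the same endpoints.*

**Proof:** By Lemma 5.2,
$$f(0)+f(\pi)=\int_0^\pi(f''+f)\sin t\,dt\leqslant0 .$$
Thus $II_\pi\leqslant-II_0$, and so
$$\sigma=\operatorname{tr}\operatorname{arccot}II_\pi\geqslant\operatorname{tr}\operatorname{arccot}(-II_0)=\pi\dim E-\sigma .$$
Since $\sigma<\pi$, we obtain $\dim E=1$.

Take normal coordinates $(X,z)\in E^\perp\times E$ at $o$. Near $F$, write the conormal as a positive multiple of $\omega\cdot dX+\eta\,dz$, with $|\omega|=1$. On $F$ we have $\eta=0$. At a point of $F$, a tangent vector $Y$ with $dz(Y)=0$ satisfies $dx(Y)=0$. By symmetry $\nabla_Y\nu\perp E$, so that $d\eta(Y)=0$. Hence $(\omega,z)$ are local coordinates on $S$ near $F$.

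On the slice $\{z=0\}$, we have $dX=\mathcal R\,d\omega$, where $\mathcal R$ is symmetric and vanishes on $F$. By (1), $d\omega\cdot dX\geqslant-C|dX|^2$. The eigenvalues $r$ of $\mathcal R$ thus satisfy $r\geqslant-Cr^2$, and so $\mathcal R\geqslant0$ near $F$.

Let $\omega(t)$ be a half great circle from $\omega_0$ to $-\omega_0$, close to the given one. It lifts to the slice with the given endpoints. Since $\omega_0=\cos t\;\omega-\sin t\;\dot\omega$,
$$\frac d{dt}(X\cdot\omega_0)=-\sin t\;\mathcal R(\dot\omega,\dot\omega)\leqslant0 .$$
But $X=0$ at both ends. Hence $\mathcal R(\dot\omega,\dot\omega)=0$ throughout. As $\mathcal R\geqslant0$, this gives $\mathcal R\dot\omega=0$, and so $X\equiv0$. $\square$

### 5.3 Analytic Metrics

**Lemma 5.4.** *Let $v_m$ be convex functions converging smoothly near $0$ to an analytic function $v\geqslant0$ which vanishes only at $0$. Then, for some $\beta>0$, the Legendre transforms of the $v_m$ converge in $C^{1,\beta}$ on a ball about $0$.*

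**Proof:** The function $v$ does not vanish identically on any line through $0$. By compactness, there are $N$, $c>0$ and a ball $B$ on which
$$\max_{2\leqslant j\leqslant N}|\partial_w^jv_m|\geqslant c$$
for all unit vectors $w$ and all large $m$.

Compare the non-negative function $t\mapsto\partial_w^2v_m(p+tw)$ with its Taylor polynomial of degree $N-2$. By equivalence of norms on polynomials, its integral over $[0,\ell]$ is at least $c'\ell^{N-1}-C\ell^N$. After shrinking $B$, we obtain
$$(Dv_m(p)-Dv_m(p'))\cdot(p-p')\geqslant c''|p-p'|^N .$$
Since $v>0$ on $\partial B$, the sets $Dv_m(B)$ contain a fixed ball about $0$. On this ball, the inverses of the maps $Dv_m$ are bounded in $C^{0,1/(N-1)}$. Any $\beta<1/(N-1)$ will therefore do. $\square$

**Proof of Theorem 1.2:** Part (i) is Lemma 5.1. Indeed, each zero of $J$ lies on a hypersurface where some derivative of $J$ vanishes with non-zero gradient.

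For (ii), $\nu(F)$ lies in $U_oM\cap E^\perp$ by Lemma 5.2, and $E\neq0$. This settles the case $n=2$. Let $n\geqslant3$, and suppose that a minimising path in $F$ has length greater than $\pi$. By Lemma 5.3, we can replace its initial portion of length $\pi$ by a different half great circle. This gives a minimising path with a corner, which is impossible. Thus $F$ has diameter at most $\pi$, and $\nu|_F$ is an isometric embedding with compact convex image.

For (iii), $v$ is analytic, since it solves an analytic elliptic equation. The convex set $\{v=0\}$ is then the intersection of a ball with a linear subspace. So $F$ is a complete manifold without boundary.

If $F$ is a point, Lemma 5.4 applies, since the hypersurfaces are the graphs of the Legendre transforms of their potentials.

Otherwise, $F$ contains segments of length $\pi$, and it has dimension $n-1$ by Lemma 5.3. The local isometry $\nu$ from $F$ to the equator is then a covering, so $F$ is a neck.

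In the coordinates of Lemma 5.3, put $h=\omega\cdot X$. The Legendrian condition gives $X=h\omega+\nabla h$ and $\eta=-h_z$. On $F=\{z=0\}$, we have $h=h_z=0$, and $-h_{zz}$ is the eigenvalue $\cot\sigma$ of $II$. Thus $h=\frac12|\cot\sigma|z^2+O(z^3)$. This is the stated expansion, and $\nabla^2h+h$ is invertible for small $z\neq0$. $\square$

**Proof of Corollary 1.4:** Suppose that solutions $u_m$, with $u_m(0)=0$, violate the estimate for $\beta=1/m$ and $C=m$. By (1), there is a constant $K'$ such that $\bar u_m=u_m+K'|x|^2/2$ satisfies $D^2\bar u_m\geqslant I$. Let $v_m$ be the Legendre transform of the restriction of $\bar u_m$ to $\bar B_{3/4}$. The maps $Dv_m$ are $1$-Lipschitz, and along a subsequence $v_m\to v$ in $C^1_{\rm loc}$.

Fix $x_*\in\bar B_{1/2}$. The set $F=\{Dv=x_*\}$ is non-empty, convex and compact. By Lemma 4.2, the convergence is smooth near $F$, and $v$ is analytic there. A segment in $F$ would therefore extend to a whole line. So $F$ is a point, and Lemma 5.4 bounds $u_m$ in some $C^{1,\beta}$ near $x_*$.

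By Lemma 5.1, some directional derivative of $\det D^2v$, of order $N\geqslant0$, is non-zero at $F$. On a small cube about $F$, the set $\{\det D^2v_m\leqslant t\}$ therefore has measure $O(t^{1/(N+1)})$, uniformly in $m$. For small $\beta$, it follows that near $x_*$
$$\int|D^2\bar u_m|^{1+\beta}\,dx\leqslant C\int(\det D^2v_m)^{-\beta}\,dp\leqslant C' .$$
Covering $\bar B_{1/2}$ by finitely many such neighbourhoods gives a contradiction. $\square$

### 5.4 The Critical Angle

The following inequality is a Riemannian analogue of the Jacobi inequalities of Wang and Yuan [13] and of Qiu and Zhou [8]. We combine it with the maximum principle, as Smith does in [9]. Ding [1] proves a related dichotomy for Lagrangian graphs in $\mathbb C^n$.

**Lemma 5.5.** *Let $n\geqslant3$ and $\sigma=\pi$. On a hypersurface of curvature $\theta$, let $\kappa_1$ be the largest principal curvature, and put $f=\kappa_1^{-1/5}$. Wherever $\kappa_1>C$, we have*
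$$\hat\Delta f\leqslant C(|df|_{\hat g}+f)$$
*in the viscosity sense. Here $C$ depends only on $n$ and on bounds for the ambient curvature and its first derivative.*

**Proof:** Diagonalise $A$ at a point where $\kappa_1$ is large, with $\alpha_1\leqslant\dots\leqslant\alpha_n$. Since $\sum\alpha_j=\pi$ and $n\geqslant3$,
$$\kappa_i+\kappa_j>0\quad(i\neq j),\qquad\kappa_j\geqslant-\cot2\alpha_1\geqslant-\kappa_1/2 .$$
Also $\sum\sin2\alpha_j\geqslant0$, because $|\sin2\alpha_n|\leqslant\sum_{j<n}\sin2\alpha_j$.

Put $G_i=(1+\kappa_i^2)^{-1}$, $T_{ij}=A_{ij;1}$ and $\mathcal L=((I+A^2)^{-1})^{ij}\nabla_i\nabla_j$. Differentiating the equation gives
$$\sum_iG_iA_{ii;k}=0,\qquad\sum_iG_iA_{ii;11}=\sum_{i,j}G_iG_j(\kappa_i+\kappa_j)T_{ij}^2 .$$
The Codazzi and Gauss equations give
$$A_{ij;k}=A_{ik;j}+O(1),\qquad A_{11;ii}=A_{ii;11}+\kappa_1^2\kappa_i-\kappa_1\kappa_i^2+O(\kappa_1).$$

Extend $e_1$ to a unit vector field $V$ with $\langle\nabla_kV,e_j\rangle=A_{1j;k}/(\kappa_1-\kappa_j+1)$ at the point, for $j>1$. Then $\phi=A(V,V)$ touches $\kappa_1$ from below. Using $\sum G_i\kappa_i\geqslant0$, we obtain
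$$\mathcal L\phi\geqslant\sum_{i,j}G_iG_j(\kappa_i+\kappa_j)T_{ij}^2+2\sum_{j>1}\sum_k\frac{G_kA_{1j;k}^2}{\kappa_1-\kappa_j+1}-C\kappa_1 .$$
Put $\bar\kappa=\frac{11}{10}\kappa_1$ and $\bar\alpha=\operatorname{arccot}\bar\kappa$. Since $A_{1j;k}^2\geqslant0.98\,T_{jk}^2-C$, we may replace each fraction by $G_kT_{jk}^2/(\bar\kappa-\kappa_j)$, after increasing $C$.

All off-diagonal entries of $T$ now have non-negative coefficients. For $j>1$, the coefficient of $T_{1j}^2$ is
$$2G_1G_j\,\frac{1+\kappa_1\bar\kappa+\kappa_j(\bar\kappa-\kappa_1)}{\bar\kappa-\kappa_j}\geqslant\frac{2G_j}{\bar\kappa-\kappa_j}\geqslant\frac54\,\frac{G_j}{\kappa_1}.$$

Let $t_j=G_jT_{jj}$, so that $\sum t_j=0$. The diagonal entries contribute
$$2\kappa_1t_1^2+2\sum_{j>1}\cot(\alpha_j-\bar\alpha)\,t_j^2 .$$
For $a,b>0$ with $a+b<\pi$, we have
$$s^2\cot a+t^2\cot b\geqslant(s+t)^2\cot(a+b),$$
since the difference is a quadratic form with positive diagonal and determinant $1$. Applying this repeatedly bounds the diagonal contribution below by
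$$2\big(\kappa_1-\cot(\alpha_1+(n-1)\bar\alpha)\big)t_1^2\geqslant\big(\tfrac{40}{31}-o(1)\big)\kappa_1t_1^2\geqslant\frac54\,\frac{G_1T_{11}^2}{\kappa_1}.$$

As $T_{1j}=\phi_j+O(1)$, we conclude that
$$\mathcal L\phi\geqslant\tfrac65\sum_jG_j\phi_j^2/\phi-C\phi .$$
Thus $\phi^{-1/5}$, which touches $f$ from above, satisfies $\mathcal L\phi^{-1/5}\leqslant C\phi^{-1/5}$ at the point.

Finally, $\hat g=I+A^2$, and the Koszul formula gives $\mathcal L-\hat\Delta=\sum b^k\nabla_k$, where
$$b^k=G_k\Big(\kappa_k\sum_iG_iA_{ki;i}+O(1)\Big)=G_k\,O(1+|\kappa_k|).$$
Hence $|b|_{\hat g}=O(1)$, as in [9, Lemma 5.4]. $\square$

**Proof of Theorem 1.3:** The function $f=(\tan\alpha_1)^{1/5}$ depends continuously on the admissible tangent plane, and it vanishes exactly at vertical planes. The inequality of Lemma 5.5 therefore passes to the limit near the vertical set. By the strong minimum principle for viscosity supersolutions, this set is open. A degenerate limit is thus vertical everywhere.

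The rank $k<n$ of $dx$ is locally constant on an open dense set. There, $x$ is locally a submersion onto a $k$-dimensional submanifold $Y$, and $\hat x$ parametrises an open subset of the unit normal bundle of $Y$.

Suppose that $k>0$. Then no angle equals $\pi$. So the second fundamental form of $Y$ satisfies $\operatorname{tr}\operatorname{arccot}II_\nu=\pi$ on an open subset of each normal sphere. By analyticity in $\nu$, this holds on the whole sphere. Replacing $\nu$ by $-\nu$ gives $k\pi-\pi=\pi$, so $k=2$. The equation now reads $\operatorname{tr}II_\nu=0$, and $Y$ is minimal.

Suppose that $k=0$ on an open set. Two special Legendrian submanifolds with the same infinite jet at a point coincide near that point [9, Lemma 2.3]. Hence $x$ is constant, and $S$ covers a unit tangent sphere, so it is compact. The approximating hypersurfaces are then closed and shrink to a point. Where they are farthest from this point, their principal curvatures are large and all have the same sign. Thus $\sum\alpha_j$ is close to $0$ or to $n\pi$, which contradicts $\sigma=\pi$. $\square$

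## 6 - Bibliography

[1] Ding Q., Hessian estimates for Lagrangian mean curvature equation with Lipschitz critical and supercritical phases, arXiv:2411.07511

[2] Fernández I., Mira P., Elliptic Weingarten surfaces: singularities, rotational examples and the halfspace theorem, arXiv:2203.04043

[3] Gilbarg D., Trudinger N. S., *Elliptic partial differential equations of second order*, Springer, (1977)

[4] Harvey R., Lawson H. B. Jr., Calibrated geometries, *Acta Math.* **148** (1982), 47–157

[5] Joyce D., Evolution equations for special Lagrangian 3-folds in $\mathbb C^3$, *Ann. Global Anal. Geom.* **20** (2001), 345–403

[6] Labourie F., Problèmes de Monge-Ampère, courbes holomorphes et laminations, *GAFA* **7** (1997), 496–534

[7] Qiu G., Tao G., Some counterexamples for the special Lagrangian curvature equation, arXiv:2607.23592

[8] Qiu G., Zhou X., A priori interior estimates for special Lagrangian curvature equations, arXiv:2407.15159

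[9] Smith G., Special Lagrangian curvature, *Math. Ann.* **355** (2013), 57–95. Numbering refers to arXiv:math/0506230

[10] Smith G., An Arzela-Ascoli theorem for immersed submanifolds, *Ann. Fac. Sci. Toulouse Math.* **16** (2007), 817–866

[11] Smith G., A smooth foliation of convex hypersurfaces for quasi-hyper-Fuchsian manifolds, arXiv:0711.2224

[12] Smith G., On the asymptotic Plateau problem in Cartan-Hadamard manifolds, arXiv:2107.14670

[13] Wang D., Yuan Y., Hessian estimates for special Lagrangian equations with critical and supercritical phases in general dimensions, *Amer. J. Math.* **136** (2014), 481–499

[14] Wu X., A singular profile for the relativistic heat cost and the special Lagrangian curvature equation, arXiv:2607.26970

[15] Yuan Y., A Bernstein problem for special Lagrangian equations, *Invent. Math.* **150** (2002), 117–125

[16] Yuan Y., Global solutions to special Lagrangian equations, *Proc. Amer. Math. Soc.* **134** (2006), 1355–1358
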